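# When is a variety the whole moduli space of its tilting algebra?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergman and Proudfoot proved that a smooth variety with a tilting bundle is a connected component of a quiver moduli space, provided all its points are stable. We prove that it is the *whole* moduli space whenever its fibres over an affine base have dimension at most two. This holds with arbitrary singularities, in any characteristic, and for any number of points. The bound is sharp: we construct a Fano threefold whose moduli space is disconnected. We also determine exactly when the stability hypothesis holds on a smooth projective surface, and we reconstruct every quiver flag variety from its tilting algebra.

## 1. Introduction

### Setting

Let $k$ be algebraically closed and let $V$ be a scheme projective over $\operatorname{Spec}R$, where $R$ is a finitely generated $k$-algebra. Let $\delta$ be the largest dimension of a fibre of $V\to\operatorname{Spec}R$. Points are closed unless stated otherwise.

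Let $E=\bigoplus_{i=1}^nE_i$ be a tilting bundle, with $E_i$ of constant rank $\alpha_i>0$, and put $A=\operatorname{End}(E)$. The functor
$$\Phi=\operatorname{RHom}(E,-):D^b(V)\to D^b(\operatorname{mod}A)$$
is an $R$-linear equivalence [HV, Theorem 7.6]. "Module" means finite-dimensional right $A$-module, and we regard modules as objects of $D^b(V)$. A module $M$ has components $M_i=\operatorname{Hom}(E_i,M)$. Each skyscraper sheaf $\mathcal O_p$ is a module of dimension vector $\alpha$.

Let $\theta\in\mathbb Z^n$ satisfy $\theta\cdot\alpha=0$, and put $\theta(M)=\sum\theta_i\dim M_i$. A nonzero module with $\theta(M)=0$ is *semistable* (resp. *stable*) if $\theta(N)\ge0$ (resp. $>0$) for every nonzero proper submodule $N$. Write $\mathcal M_\theta(d)$ for the stack of semistable modules of dimension vector $d$, and $M_\theta(d)$ for King's GIT quotient [Ki], with its natural scheme structure.

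Following [BP], we call $\theta$ *great* if every $\mathcal O_p$ is stable. The tautological map $T_\theta:p\mapsto\mathcal O_p$ to $M_\theta(\alpha)$ is defined wherever $\mathcal O_p$ is semistable. Put
$$H_\theta=\bigotimes_i\det(E_i)^{-\theta_i}.$$
In the notation of [BP], $\chi=-\theta$ and $E_\chi=H_\theta$.

One statement needs the decomposition of $E$ to be fine enough:

**(K)** For some ample line bundle $L$, all the classes $[L^t]$, $t\in\mathbb Z$, lie in the span of the $[E_i]$ in $K_0(\operatorname{Perf}V)_{\mathbb Q}$.

This is automatic in the setting of [BP]. It is also automatic when $V$ is projective and the $E_i$ are indecomposable (Lemma 2.1).

### Previous results

* Bergman and Proudfoot [BP, Theorem 2.4] assume that $V$ is smooth, that $\theta$ is great, and that there is a suitable $\mathbb G_m$-action. They show that $T_\theta$ identifies $V$ with a connected component of $M_\theta(\alpha)$, polarized by $H_\theta$.
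* Karmazyn [Ka] allows singularities. He proves $V\cong M_\theta(\alpha)$ for generic $\theta$, *assuming* that the stable modules are exactly the skyscrapers. He verifies this for Van den Bergh's tilting bundle and a particular $\theta$ when $\delta\le1$.
* Qin and Zhang [QZ] ask whether, for a full strong exceptional collection of line bundles on a surface, some $T_\theta$ is an isomorphism. Their main theorem proves this for del Pezzo surfaces of degree at least 3, under a condition on the collection.
* Brown and Shipman [BS] prove that a smooth projective surface with a tilting bundle and a great $\theta$ is rational.
* Among quiver flag varieties, $T_\theta$ is known to be an isomorphism in the toric case (Craw–Green [CG]) and for Grassmannians of lines (Green [Gr]).

In Bridgeland stability, objects with the class of a point have been studied on smooth surfaces (see [Br, Lemma 10.1]) and, in higher dimension, under an additional "Bayer property" [L+, §11].

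### New results

Let $\operatorname{Coh}_m(V)$ be the stack of sheaves of length $m$ on $V$.

**Theorem A.** *Let $\theta$ be great and $m\ge1$.*

1. *$\Phi$ identifies $\operatorname{Coh}_m(V)$ with an open and closed substack of $\mathcal M_\theta(m\alpha)$. The map $T_\theta$ identifies $V$ with an open and closed subscheme of $M_\theta(\alpha)$, polarized by $H_\theta$.*
2. *If $\delta\le2$ and (K) holds, then*
$$\operatorname{Coh}_m(V)\cong\mathcal M_\theta(m\alpha)\qquad\text{and}\qquad T_\theta:V\xrightarrow{\ \sim\ }M_\theta(\alpha).$$

Here $V$ may be singular, reducible or nonreduced, and its dimension is not bounded. The condition $\delta\le2$ covers all surfaces, all integral nonproper threefolds, and the cones over surfaces that motivate [BP].

**Theorem B (sharpness).** *Over $\mathbb C$, for every $d\ge3$ there are a smooth Fano $d$-fold, a full strong exceptional collection of vector bundles on it, and a great $\theta$, such that $M_\theta(\alpha)$ is a disconnected fine moduli space.*

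When $\delta\le2$, greatness can be replaced by a much weaker hypothesis.

**Theorem C.** *Let $\delta\le2$. Then $\theta$ is great if and only if $H_\theta$ has positive degree on every complete curve and every two-dimensional irreducible component of a fibre contains at least one point $p$ with $\mathcal O_p$ stable.*

For an ample class $H$, let $\mu_H^+$ and $\mu_H^-$ denote the largest and smallest Harder–Narasimhan slopes.

**Theorem D.** *Let $V$ be a smooth complex projective surface with canonical class $K$, and let the $E_i$ be indecomposable. Put $H=c_1(H_\theta)$ and $s=-\sum\theta_i\chi(E_i^\vee)$. Then $\theta$ is great if and only if $H$ is ample and*
$$\mu_H^+(E)+K\cdot H<s<\mu_H^-(E).\tag{1}$$
*In that case $T_\theta$ is an isomorphism. Moreover:*

1. *Every rational surface has a tilting bundle for which some $T_\theta$ is an isomorphism.*
2. *For every full strong exceptional collection of line bundles on any del Pezzo surface, some $T_\theta$ is an isomorphism.*
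3. *There is a full strong exceptional collection of line bundles on a toric surface for which no $T_\theta$ is a finite morphism.*

Part 3 answers the question of Qin and Zhang negatively.

**Theorem E.** *Over $\mathbb C$, every quiver flag variety is the whole moduli space of cyclic modules of dimension vector $\alpha$ over the endomorphism algebra of its Kapranov–Craw tilting bundle. This includes all Grassmannians and all partial flag varieties of type A.*

## 2. Two lemmas

We use the following facts from [Ki]. Semistable modules form an abelian category of finite length, whose simple objects are the stable modules. Stability is open in families. The scheme $M_\theta(d)$ is a good quotient of the semistable locus in the representation scheme, and it is projective over the spectrum of the ring of invariants. Two semistable modules have the same image in it exactly when they have the same stable factors.

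**Lemma 2.1.** *Condition (K) holds if $V$ is projective and the $E_i$ are indecomposable. It also holds under the hypotheses of [BP].*

*Proof.* The equivalence $\Phi$ preserves perfect complexes. In the first case $A$ is finite-dimensional, and every indecomposable projective is some $\Phi(E_i)$.

In the second case $A$ is $\mathbb N$-graded with $A_0=k^n$ [BP, §1]. Take $L$ ample and $\mathbb G_m$-equivariant, so that $\Phi(L^t)$ is a complex of graded modules. The terms of its minimal graded projective resolution are finite sums of degree shifts of the $\Phi(E_i)$. The resolution is finite because $\Phi(L^t)\otimes^{\mathbf L}_AA_0$ is bounded. ∎

The next lemma is a version, for singular schemes, of the support arguments in [BKR, §8] and [Br, Lemma 10.1].

**Lemma 2.2.** *Let $C\in D^b(V)$ and let $Z$ be a $d$-dimensional irreducible component of $\operatorname{Supp}C$. Let $a\le b$ be the lowest and highest degrees in which $C$ has cohomology at the generic point of $Z$. Then for general $p\in Z$,*
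$$\operatorname{Hom}(\mathcal O_p,C[a+d])\ne0,\qquad \operatorname{Hom}(C,\mathcal O_p[-b])\ne0.$$

*Proof.* Both groups depend only on a neighbourhood of $p$. The Cohen–Macaulay locus of a coherent sheaf is open. After shrinking $V$ around the generic point of $Z$, we may therefore assume that each $\mathcal H^i(C)$ is zero or Cohen–Macaulay with support $Z$.

Then $\operatorname{Ext}^j(\mathcal O_p,\mathcal H^i(C))=0$ for $j<d$. The hypercohomology spectral sequence gives
$$\operatorname{Hom}(\mathcal O_p,C[a+d])=\operatorname{Ext}^d(\mathcal O_p,\mathcal H^a(C))\ne0.$$
The second group equals $\operatorname{Hom}(\mathcal H^b(C),\mathcal O_p)$, which is nonzero. ∎

A module is killed by an ideal of finite codimension in $R$. By $R$-linearity its support lies in finitely many fibres. In particular the support is proper and has dimension at most $\delta$.

## 3. Proof of Theorem A

**Step 1: open immersion.** This step follows the comparison of moduli functors in [Ka]. Let $B$ be a finitely generated $k$-algebra. The pullback of $E$ is tilting on $V_B$. It gives an $R\otimes B$-linear equivalence $\Phi_B$, compatible with derived base change. This equivalence sends flat families of length $m$ sheaves to flat families of modules. Such modules are semistable, being iterated extensions of skyscrapers. We obtain a fully faithful morphism
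$$\operatorname{Coh}_m(V)\to\mathcal M_\theta(m\alpha).$$

Conversely, let $M$ be a flat family of modules over $B$, and put $C=\Phi_B^{-1}(M)$. The ring $R\otimes B$ acts on $C$ through its image in $\operatorname{End}_B(M)$, which is finite over $B$. Hence $\operatorname{Supp}C$ is proper over $B$.

Suppose that the derived fibre $C_z$ at a point $z\in\operatorname{Spec}B$ is a sheaf of finite length. Along $V\times z$ we argue as follows.

* Nakayama's lemma gives $\mathcal H^{>0}(C)=0$.
* The vanishing of $\mathcal H^{-1}(C_z)$ gives $\operatorname{Tor}_1^B(\mathcal H^0(C),k(z))=0$. So $\mathcal H^0(C)$ is $B$-flat, by the local criterion.
* Therefore $(\tau_{<0}C)_z=0$, and Nakayama's lemma gives $\tau_{<0}C=0$.

By properness, $C$ is a flat family of finite-length sheaves over a neighbourhood of $z$. The morphism is therefore an open immersion.

**Step 2: the image is closed.** The image consists of the semistable modules all of whose stable factors are skyscrapers. It is thus the preimage of the image of
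$$\sigma:V^m\to M_\theta(m\alpha),\qquad(p_j)\mapsto\textstyle\bigoplus_j\mathcal O_{p_j}.$$
It suffices to show that $\sigma$ is proper.

Let $\Lambda$ be the ring of invariant functions on the representation scheme. For $r\in R$, the coefficients of the characteristic polynomial of $r$ acting on a module belong to $\Lambda$. Each function $r(p_j)$ on $V^m$ is a root of this polynomial, so it is integral over $\Lambda$. Since $\Gamma(\mathcal O_{V^m})$ is finite over $R^{\otimes m}$, it is finite over $\Lambda$. Thus $V^m\to\operatorname{Spec}\Lambda$ is proper, and so is $\sigma$.

For $m=1$ we have $\operatorname{Coh}_1(V)=V\times B\mathbb G_m$. Good quotients are categorical and respect invariant open and closed decompositions. So the corresponding open and closed subscheme of $M_\theta(\alpha)$ is $V$. The GIT polarization is $\bigotimes\det(M_i)^{\theta_i}$, and $M_i$ pulls back to $E_i^\vee$. This proves part 1.

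**Step 3: there are no other modules if $\delta\le2$.** Let $N$ be a stable module, of any dimension vector, that is not a skyscraper. For every $p$ and every $i\le0$,
$$\operatorname{Hom}(\mathcal O_p,N[i])=\operatorname{Hom}(N,\mathcal O_p[i])=0.$$
For $i<0$ this holds because both objects are modules. For $i=0$ it holds because they are nonisomorphic stable modules.

Applying Lemma 2.2 to any component of $\operatorname{Supp}N$ gives
$$1-d\le a\le b\le-1.$$
Since $d\le2$, we get $d=2$ and $a=b=-1$. So $\mathcal H^{-1}(N)$ has two-dimensional support, and the other cohomology sheaves have smaller support. It follows that the coefficient of $t^2$ in $\chi(N\otimes L^t)$ is strictly negative.

Now let $M$ be semistable of dimension vector $m\alpha$. By (K), $\chi(M\otimes L^t)=\chi(L^{-t},M)$ depends only on the dimension vector, so it equals the constant $m$. Skyscraper factors of $M$ contribute zero to the coefficient of $t^2$, and every other stable factor contributes a negative number. Hence all stable factors are skyscrapers. Part 2 now follows from part 1. ∎

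## 4. Proof of Theorem B

In this section we describe $W=E^\vee$. A module is then a linear functor from the category of summands $W_i$ to vector spaces, and $\mathcal O_p$ is the functor "fibre at $p$".

We use mutations, Orlov's blow-up formula [Or], and two results of Kuleshov and Orlov [KO, §2] on del Pezzo surfaces:

* **(KO1)** An exceptional object is a shift of a sheaf. An exceptional sheaf of positive rank is locally free.
* **(KO2)** For an exceptional pair of sheaves $(P,Q)$, at most one $\operatorname{Ext}^i(P,Q)$ is nonzero, and $\operatorname{Ext}^2(P,Q)=0$.

For such a pair, with $\deg=-K\cdot c_1$, Riemann–Roch gives
$$\chi(P,Q)=\chi(P,Q)-\chi(Q,P)=\operatorname{rk}P\deg Q-\operatorname{rk}Q\deg P.$$

### 4.1. A collection on a del Pezzo surface of degree two

Let $S$ be the blow-up of $\mathbb P^2$ in seven general points, with line class $h$ and exceptional curves $e_j$. Let $G$ be the pullback of $T_{\mathbb P^2}(-1)$, and put $L_j=\mathcal O(e_j)$. Orlov's formula, followed by mutation of the sheaves $\mathcal O_{e_j}(e_j)$ through $\mathcal O$, gives the full exceptional collection
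$$(\mathcal O,L_1,\dots,L_7,G,\mathcal O(h)).$$

Move the last term to the front, where it becomes $L_8=\mathcal O(h+K)$. Since $\chi(L_8,\mathcal O)=-1$, the left mutation of $\mathcal O$ through $L_8$ is an extension $0\to\mathcal O\to F\to L_8\to0$.

The pairs (rank, degree) of $F$, $L_j$ and $G$ are $(2,1)$, $(1,1)$ and $(2,3)$. By (KO2), the $L_j$ are mutually orthogonal and
$$(F,L_1,\dots,L_8,G)$$
is a full strong exceptional collection, with
$$\operatorname{Hom}(F,L_j)=\mathbb Cx_j,\qquad\operatorname{Hom}(L_j,G)=\mathbb Cy_j,\qquad\dim\operatorname{Hom}(F,G)=4.$$
It is a three-block collection in the sense of Karpov and Nogin [KN].

**Lemma 4.1.**

1. *At each $q\in S$, every $x_j$ is nonzero, and a nonzero vector of $F_q$ is killed by at most two of the $x_j$.*
2. *At each $q\in S$, every $y_j$ is nonzero, and the images of any three $y_j$ span $G_q$.*
3. *Any four of the compositions $y_jx_j$ form a basis of $\operatorname{Hom}(F,G)$.*

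*Proof.* For $\Sigma\subset\{1,\dots,8\}$, the cone $C_\Sigma$ of $F\to\bigoplus_{j\in\Sigma}L_j$ is, up to shift, a mutation of $F$. It is therefore exceptional, and by (KO1) it has only one nonzero cohomology sheaf.

If $|\Sigma|=1$, the map has a kernel for rank reasons, so it is surjective. If $|\Sigma|=3$, it has a cokernel. So it is injective and its cokernel is a line bundle, which makes it injective on fibres. This proves part 1. The same argument applied to $\bigoplus_{j\in\Sigma}L_j\to G$ proves part 2.

If $|\Sigma|=4$, then $(C_\Sigma,G)$ is an exceptional pair of bundles with $\chi(C_\Sigma,G)=0$. By (KO2), $\operatorname{RHom}(C_\Sigma,G)=0$. This is part 3. ∎

Put $I=\{1,2,3\}$ and $J=\{4,\dots,8\}$. Choose a nonzero functional $\lambda$ on $\operatorname{Hom}(F,G)$ that kills $y_jx_j$ for $j\in I$. By part 3 of the lemma, $\lambda_j:=\lambda(y_jx_j)\ne0$ for $j\in J$.

### 4.2. A great parameter

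Let
$$V=S\times\mathbb P^1,\qquad W=\Big(F\oplus\bigoplus_jL_j\oplus G\Big)\boxtimes(\mathcal O\oplus\mathcal O(1)).$$
A module for $W$ consists of two modules $N^0,N^1$ for the collection on $S$ and two morphisms $u,v:N^0\to N^1$. For a point of $V$, both modules equal $\mathcal O_q$ for some $q\in S$, and $u,v$ are scalars, not both zero.

Write $n^\epsilon_F,n^\epsilon_j,n^\epsilon_G$ for the dimensions of the components of $N^\epsilon$. Define $\theta=17\kappa+\eta$, where
$$\kappa(N)=\sum_{w\in\{F,G\}\cup J}(n_w^1-n_w^0),\qquad
\eta(N)=5(n_G^0-n_F^0)+2\sum_{j\in I}(n_j^0-n_j^1).$$
Then $\theta\cdot\alpha=0$, and $\eta\ge-16$ on dimension vectors between $0$ and $\alpha$.

Consider a module of dimension vector $\alpha$ in which some linear combination of $u$ and $v$ is bijective at the vertices $\{F,G\}\cup J$. Every submodule has $\kappa\ge0$, and $\kappa>0$ implies $\theta>0$. So *to test stability we need only consider submodules with $\kappa=0$.*

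We claim that $\theta$ is great. A submodule of a point is a pair $N^0\subset N^1\subset\mathcal O_q$. If $\kappa=0$, the two agree at $F$, $G$ and $J$, and
$$\theta(N)=5(n_G-n_F)-2c,\qquad c=\#\{j\in I:n_j^1>n_j^0\}\le3.$$
Lemma 4.1 leaves the following cases.

* If $n_F=n_G=0$, then $N=0$.
* If $n_F=0$ and $n_G=1$, at most two of the $n_j^1$ are nonzero. So $c\le2$ and $\theta\ge1$.
* If $n_F=0$ and $n_G=2$, then $\theta\ge4$.
* If $n_F=1$, at least six of the $n_j^0$ are nonzero. So $n_G=2$, $c\le2$ and $\theta\ge1$.
* If $n_F=2$, then $N$ is the whole module.

This proves the claim.

### 4.3. A stable module that is not a point

Give each of $M^0$ and $M^1$ the basis $f,f'$ at $F$, the basis $l_j$ at $L_j$, and the basis $g,g'$ at $G$. In both modules, let $z\in\operatorname{Hom}(F,G)$ act by $f\mapsto\lambda(z)g$ and $f'\mapsto0$. Define the other maps as follows.

| | $x_j(f)$ | $x_j(f')$ | $y_j(l_j)$ |
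|---|---|---|---|
| $j\in J$, in both modules | $l_j$ | $0$ | $\lambda_jg$ |
| $j\in I$, in $M^0$ | $l_j$ | $l_j$ | $0$ |
| $j\in I$, in $M^1$ | $0$ | $0$ | $g+g'$ |

In each row, the composite $y_j\circ x_j$ equals the prescribed action of $y_jx_j$. So $M^0$ and $M^1$ are modules.

Let $u:M^0\to M^1$ fix $f$, $g$ and the $l_j$ with $j\in J$, and kill the other basis vectors. Let $v$ fix $f'$ and $g'$, and kill the others. The table shows that both are morphisms. We obtain a module $M$ of dimension vector $\alpha$. It is not a point, because $u$ and $v$ are linearly independent.

We show that $M$ is stable. The map $u+v$ is the identity at $F$, $G$ and $J$, so it suffices to consider a submodule $N$ with $\kappa(N)=0$. Then $N^0$ and $N^1$ agree at these vertices, and they are invariant there under the projection $u$. Hence $N$ is spanned by basis vectors. For $j\in I$, write $l_j^\epsilon$ for the vector $l_j$ of $M^\epsilon$. Membership in $N$ obeys these implications:
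$$f\Rightarrow l_j\Rightarrow g\quad(j\in J),\qquad (f\text{ or }f')\Rightarrow l_j^0\quad(j\in I),\qquad l_j^1\Rightarrow(g\text{ and }g')\quad(j\in I).$$

Write $\theta(N)=\eta_1+\eta_2$, where
$$\eta_1=-5n_F+2\sum_{j\in I}n_j^0,\qquad\eta_2=5n_G-2\sum_{j\in I}n_j^1.$$
The implications give the following.

* If $N$ contains none of $g,g',l_j^1$, then $\eta_2=0$. Otherwise $\eta_2\ge4$, with equality only if $N$ contains all of them.
* If $n_F\le1$, then $\eta_1\ge0$, with equality only if $N$ contains none of $f,f',l_j^0$.

So if $n_F\le1$, then $\theta(N)\ge0$, with equality only for $N=0$. If $n_F=2$, then $\eta_1=-4$ and $g\in N$. So again $\theta(N)\ge0$, with equality only for $N=M$.

Thus $M$ is stable. By Theorem A(1), $M_\theta(\alpha)$ is disconnected.

### 4.4. Higher dimensions and fineness

Replace $(V,W)$ by $(V\times\mathbb P^1,\,W\boxtimes(\mathcal O\oplus\mathcal O(1)))$, and put
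$$\tilde\theta(N^0,N^1)=D\,(\dim N^1-\dim N^0)+\theta(N^0),\qquad D\gg0.$$
Let $N$ have dimension vector $\alpha$, and let $u,v$ be scalars, not both zero. The argument at the start of §4.2 shows that $(N,N,u,v)$ is $\tilde\theta$-stable exactly when $N$ is $\theta$-stable. Iterating gives examples on $S\times(\mathbb P^1)^{d-2}$ for all $d\ge3$.

Finally, greatness and the stability of the extra module amount to finitely many strict linear inequalities on $\theta$. We may therefore take $\theta$ generic. Since $\alpha$ is indivisible, the moduli space is then fine [Ki, Proposition 5.3]. ∎

## 5. Proof of Theorem C

Necessity follows from Theorem A(1).

Conversely, assume the two conditions and suppose that some $\mathcal O_p$ is not stable. Choose a nonzero proper submodule $N\subset\mathcal O_p$ with $\theta(N)$ minimal, and put $Q=\mathcal O_p/N$. Then $\theta(N)\le0$. By minimality, every quotient of $N$ has $\theta\le0$ and every submodule of $Q$ has $\theta\ge0$. Both $N$ and $Q$ have smaller total dimension than a skyscraper. Hence
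$$\operatorname{Hom}(N,\mathcal O_q)=\operatorname{Hom}(\mathcal O_q,Q)=0\quad\text{whenever }\mathcal O_q\text{ is stable}.\tag{2}$$
Also $\operatorname{Hom}(\mathcal O_q,N)=0$ for *every* $q$, because a nonzero map $\mathcal O_q\to\mathcal O_p$ is an isomorphism. Lemma 2.2 therefore gives
$$1-d\le a\le b\le0$$
for each component $Z$ of $\operatorname{Supp}N$.

Suppose $d=2$. Then $Z$ is a component of a fibre, so $\mathcal O_q$ is stable for general $q\in Z$. Near such a $q$ we have $N\cong Q[-1]$. By (2), $\operatorname{Hom}(\mathcal O_q,N[i])=0$ for $i\le1$, and $\operatorname{Hom}(N,\mathcal O_q[i])=0$ for $i\le0$. Lemma 2.2 now gives $0\le a\le b\le-1$, which is absurd.

So every component has $d=1$ and $a=b=0$. Let $\gamma$ be the nonzero effective one-cycle of $\mathcal H^0(N)$. By Riemann–Roch on curves,
$$\theta(N)=\sum_i\theta_i\big(\alpha_i\chi(N)-c_1(E_i)\cdot\gamma\big)=H_\theta\cdot\gamma>0.$$
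This contradicts $\theta(N)\le0$. ∎

## 6. Proof of Theorem D

Extend $\theta$ to $D^b(V)$ by $\theta(C)=\sum\theta_i\chi(E_i,C)$. Riemann–Roch gives
$$\theta(C)=H\cdot c_1(C)-s\operatorname{rk}C.$$
Comparing King stability with slopes in this way is in the spirit of [BS]. Write $\omega=\mathcal O(K)$.

### 6.1. The criterion

**Sufficiency.** Assume that $H$ is ample and that (1) holds. Projective modules are summands of sums of copies of $E$. By Serre duality, injective modules are summands of sums of copies of $E\otimes\omega[2]$. Since $A$ has finite global dimension, projective and injective resolutions show that for every module $M$:

* $M$ has cohomology only in degrees $-2,-1,0$;
* $\mathcal H^0(M)$ is a quotient of some $E^{\oplus r}$;
* $\mathcal H^{-2}(M)$ is a subsheaf of some $(E\otimes\omega)^{\oplus r}$.

Let $N\subset\mathcal O_p$ be a nonzero proper submodule with quotient $Q$. Then $N$ has cohomology only in degrees $-1$ and $0$, and $\mathcal H^{-1}(N)=\mathcal H^{-2}(Q)$.

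By (1), $\theta(\mathcal H^0N)\ge0$, with equality only if $\mathcal H^0N$ has finite length. Likewise $\theta(\mathcal H^{-1}N)\le0$, with equality only if $\mathcal H^{-1}N=0$. But $N$ is too small to be a nonzero sheaf of finite length. Hence $\theta(N)>0$, and $\theta$ is great.

**Lemma 6.1.** *If $H$ is ample and some $\mathcal O_p$ is semistable, then (1) holds with weak inequalities.*

*Proof.* Present $A$ as a quotient of a path algebra. Semi-invariants of quivers are spanned by determinants [DZ, SV]. Together with [Ki], this gives an integer $\ell>0$ and a map $\varphi:P_1\to P_0$ of projective modules such that $\operatorname{Hom}(\varphi,\mathcal O_p)$ is bijective and
$$\ell\theta=\chi(P_1,-)-\chi(P_0,-).$$

As a map of bundles, $\varphi$ is invertible at $p$. So it is injective with torsion cokernel $X$, and $\ell\theta=-\chi(X,-)$. Since $\operatorname{Ext}^{>0}(E,E)=0$, we have $\operatorname{Ext}^2(X,E)=0$ and $\operatorname{Ext}^1(E,X)=0$.

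For a torsion-free quotient $F$ of $E$, it follows that $\operatorname{Hom}(X,F)=\operatorname{Ext}^2(X,F)=0$. So $\theta(F)\ge0$, which gives $s\le\mu_H^-(E)$.

By Serre duality, $\operatorname{Ext}^1(X,E\otimes\omega)=0$. For a saturated subsheaf $G\subset E\otimes\omega$, it follows that $\operatorname{Ext}^1(X,G)=0$. So $\theta(G)\le0$, which gives the other inequality. ∎

**Necessity.** The $[E_i]$ span $K_0(V)$, so every rational pair $(H,s)$ comes from a rational $\theta$, and $s$ can be varied with $H$ fixed. If $\theta$ is great, then $H$ is ample by Theorem A, and Lemma 6.1 applies. Greatness is an open condition on $\theta$, so the inequalities are strict.

This proves the criterion, and Theorem A(2) shows that $T_\theta$ is then an isomorphism. In particular, a great $\theta$ exists exactly when some ample $H$ satisfies
$$\mu_H^+(E)-\mu_H^-(E)<-K\cdot H.\tag{3}$$

### 6.2. Rational surfaces

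On $\mathbb P^2$, take $\mathcal O\oplus\mathcal O(1)\oplus\mathcal O(2)$.

Any other rational surface is an iterated blow-up of a Hirzebruch surface. Let $f$ and $\sigma$ be the pullbacks of a fibre and a section, and let $R_1,\dots,R_t$ be the total transforms of the exceptional curves. Orlov's formula gives a full exceptional collection of line bundles with classes
$$0,\ R_t,\dots,R_1,\ f,\ \sigma,\ \sigma+f.$$
Their degrees on $f$ are $0$ or $1$, while $-K\cdot f=2$. By Serre duality there is no $\operatorname{Ext}^2$ between them.

By Hille and Perling [HP2], universal extensions turn such a collection into a tilting bundle $E$ filtered by members of the collection. Take $H=H_0+Nf$ with $H_0$ ample. As $N\to\infty$, the left side of (3) is at most $N+O(1)$, and the right side is $2N+O(1)$. This proves part 1.

### 6.3. Del Pezzo surfaces

Let $\mathcal O(D_1),\dots,\mathcal O(D_n)$ be the collection. Put $D_{n+1}=D_1-K$ and $A_i=D_{i+1}-D_i$, so that $\sum A_i=-K$.

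By [HP1, Proposition 2.7 and Theorem 3.5], the $A_i$ generate $\operatorname{Pic}V$ and have the same intersection matrix as the boundary divisors of a smooth projective toric surface $Y$. This gives an isometry $\operatorname{Pic}V\cong\operatorname{Pic}Y$ preserving $K$.

Choose $H$ ample on $Y$. Then $H\cdot A_i>0$ for all $i$, so $|H\cdot(D_j-D_i)|<-K\cdot H$ for $1\le i,j\le n$. It remains to show that $H$ is ample on $V$.

By the Hodge index theorem, $H$ and $-K$ lie in the same component $\mathcal P$ of the cone $\{x^2>0\}$. Let $C\subset V$ be an irreducible curve. If $C^2\ge0$, then $C\in\overline{\mathcal P}\setminus\{0\}$, so $H\cdot C>0$.

Otherwise $C$ is a $(-1)$-curve. Then $(C-K)^2=-K\cdot(C-K)=K^2+1>0$, so $C-K\in\mathcal P$ and $H\cdot(K-C)<0$. Thus $K-C$ is not effective on $Y$. Since $\chi(\mathcal O_Y(C))=1$, the class $C$ is effective on $Y$, and again $H\cdot C>0$.

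By Nakai's criterion $H$ is ample on $V$. This proves part 2.

### 6.4. A collection with no great parameter

Let $V$ be the blow-up of $\mathbb P^1\times\mathbb P^1$ in its four torus-fixed points. Let $h_1,h_2$ be the rulings and $e_1,\dots,e_4$ the exceptional curves. Put $\rho=h_1+h_2-\sum e_i$. Then $2\rho$ is effective, since it is the sum of the strict transforms of the four boundary lines.

We use one vanishing criterion. Let $a,b,m_i\ge0$. The class $ah_1+bh_2-\sum m_ie_i$ has no higher cohomology if forms of bidegree $(a,b)$ surject onto $\bigoplus_i\mathcal O/\mathfrak m_i^{m_i}$. In the monomial basis, the $i$-th summand corresponds to the lattice points at taxicab distance less than $m_i$ from the $i$-th corner of $[0,a]\times[0,b]$. Surjectivity holds when these four corner triangles fit in the rectangle and are disjoint. In particular $H^*(\rho)=0$, since $\chi(\rho)=0$.

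Start from Orlov's full exceptional collection with classes
$$(0,e_1,\dots,e_4,h_1,h_2,h_1+h_2).$$
Move the first term to the end, where it becomes $-K$. The last two terms now differ by $\rho$, so they are orthogonal and may be exchanged. Then move $h_1+h_2$ to the front. We obtain the full exceptional collection
$$(-\rho,\ e_1,\dots,e_4,\ h_1,\ h_2,\ -K).$$

This collection is strong. The differences $e_j-e_i$ and $h_2-h_1$ have no cohomology. Up to symmetry, the other forward differences have the following data $(a,b;m)$:
$$(1,1;1,1,1,0),\quad(2,1;1,1,1,1),\quad(3,3;2,2,2,2),\quad(1,0;1,0,0,0),\quad(2,2;2,1,1,1).$$
Each satisfies the vanishing criterion.

For every ample $H$, however,
$$\mu_H^+(E)-\mu_H^-(E)\ge H\cdot(-K+\rho)>-K\cdot H.$$
If $T_\theta$ were a finite morphism, then $H_\theta$ would be ample and all points would be semistable. This contradicts Lemma 6.1, and proves part 3. ∎

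## 7. Proof of Theorem E

We recall Craw's results [Cr]. A quiver flag variety $Y$ other than a point is a Grassmann bundle $\pi:Y\to X$ of rank $r$ quotients of a bundle $F$ on a smaller quiver flag variety $X$, with $0<r<\operatorname{rk}F$. Let $\mathcal Q$ be the tautological quotient. Define $W_Y$ inductively by
$$W_Y=\bigoplus_\nu\pi^*W_X\otimes\mathbb S^\nu\mathcal Q,$$
where $\nu$ runs over Young diagrams with at most $r$ rows and $\operatorname{rk}F-r$ columns. Then $W_Y$ is a globally generated tilting bundle with a summand $W_0=\mathcal O_Y$.

Take $E=W_Y^\vee$. Put $\theta_i=1$ for $i\ne0$, and determine $\theta_0$ by $\theta\cdot\alpha=0$. For a module of dimension vector $\alpha$, semistability and stability are both equivalent to being generated by $M_0$. This is the meaning of "cyclic" in Theorem E.

Global generation shows that $\theta$ is great. By Theorem A(1), it suffices to prove that every cyclic module $M$ of dimension vector $\alpha$ is a skyscraper. We use induction on the tower, the case of a point being trivial.

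Let $\sigma:\mathcal O_Y\to M$ be a generator. Each
$$M^\nu=R\pi_*(\mathbb S^\nu\mathcal Q\otimes M)$$
is a module for $W_X$, of dimension vector $\operatorname{rk}(\mathbb S^\nu\mathcal Q)\,\alpha_X$. Since $R\pi_*\mathbb S^\nu\mathcal Q=\mathbb S^\nu F$, the map $\sigma$ induces surjections of modules $\mathbb S^\nu F\to M^\nu$.

By induction, $R\pi_*M=M^\varnothing\cong\mathcal O_x$ for some $x\in X$. Put $Z=\pi^{-1}(x)$. By adjunction, $\sigma$ factors as
$$\mathcal O_Y\to\pi^*\mathcal O_x=\mathcal O_Z\xrightarrow{\ \tau\ }M.$$
Hence the surjections above factor through surjections of modules
$$\tau_\nu:\mathbb S^\nu F_x\otimes\mathcal O_x\to M^\nu.$$

Take $\nu=(1)$. The source of $\tau_{(1)}$ is a sum of copies of the stable module $\mathcal O_x$, and the kernel has $\theta_X=0$. So the kernel is $U\otimes\mathcal O_x$ for a subspace $U\subset F_x$ of codimension $r$. Let $y\in Z$ be the point given by $F_x/U$. By adjunction, for every $u\in U$ the composite
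$$\mathcal Q^\vee|_Z\xrightarrow{\ u\ }\mathcal O_Z\xrightarrow{\ \tau\ }M$$
is zero. Precompose it with the dual of any bundle map $\psi:\mathcal Q|_Z\to\mathbb S^\nu\mathcal Q|_Z$. This shows that $\tau_\nu$ kills the vector $\psi(u)\in\mathbb S^\nu F_x$.

The span of these vectors contains the kernel of $\mathbb S^\nu F_x\to\mathbb S^\nu(F_x/U)$. Indeed, that kernel is spanned by the Young symmetrizations of tensors $v_1\otimes\dots\otimes u\otimes\dots\otimes v_{|\nu|}$ with one factor $u\in U$. Fixing the other factors, viewed as sections of $\mathcal Q|_Z$, defines a suitable $\psi$.

Consequently each surjection $H^0(W_i)\to M_i$ factors through evaluation at $y$. So $M$ is a quotient of the module $\mathcal O_y$. The dimension vectors agree, and therefore $M\cong\mathcal O_y$. ∎
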